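# Efficient and Minimax Borrowing from External Risk Predictions in Bayesian Cox Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Risk calculators supply individualized survival probabilities that can sharpen a small Cox regression study of a new biomarker. Jeon et al. (2026) incorporate them through a Kullback–Leibler prior. Their theory requires a correct parametric imputation model and one error-free calculator, and their posterior variance overstates the sampling variance. We construct a prior that needs no imputation model and admits several calculators with unknown baseline shifts. For accurate predictions, the posterior mean attains the semiparametric efficiency bound, and the posterior has the same limiting covariance. When an imputation model is available, the variance is strictly below that of Jeon et al. for every contrast on which they improve on the internal analysis. For predictions with mean $\chi^2$ error at most $\delta^2/n$, we find, for every $\delta$, the exact asymptotic minimax length of an equal-tailed confidence interval. A widened credible interval attains it. Borrowing shortens the interval if and only if $\delta$ is below an explicit threshold.

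*Keywords: Bernstein–von Mises theorem; conditional moments; data integration; honest inference; semiparametric efficiency.*

## 1 Introduction

A new prognostic marker is usually measured on few patients, whereas established risk factors have been studied in large cohorts. What those cohorts taught is often available only as a calculator, which takes a patient's characteristics and returns survival probabilities at a few time points. An investigator would like to use these probabilities fully while allowing for their errors.

Metastatic prostate cancer provides an example. Jeon et al. (2026) analyze 98 trial participants with a genomic score, together with two calculators that do not use the score. The calculators have different inputs and different prediction times, and both were estimated from data.

For Cox regression, Huang, Qin and Tsai (2016) incorporate subgroup survival probabilities. Han, Taylor and Mukherjee (2023) and Dai and Shao (2026) incorporate individual predictions of categorical outcomes through finitely many user-chosen moment functions. Xu, Shojaie and Witten (2026) obtain efficiency bounds for shared conditional functionals when the external records are available and the relevant conditional covariances are nonsingular. Zhuang, Zhao and Li (2026) allow arbitrary predicted event times, but need an additional unlabelled sample.

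The closest result is Theorem 2.1 of Jeon et al. (2026). Let $V$ be the internal-only asymptotic covariance and $A$ the curvature of their Kullback–Leibler (KL) term. Assuming one exact source, a common baseline hazard and a correct parametric model for the new covariates, they obtain the sampling and posterior covariances

$$\Sigma_1=\Sigma_2V^{-1}\Sigma_2,\qquad \Sigma_2=(V^{-1}+A)^{-1}. \tag{1}$$

They leave inconsistent external information as an open issue.

We remove these assumptions and determine the best attainable precision. Theorem 1 gives a posterior that is both efficient and correctly calibrated. It imposes no smoothness on the covariate distribution and no rank condition on the moments. The latter matters because the moment covariance vanishes when the new marker has no effect. Theorem 2 solves the minimax interval problem when the predictions have errors of order $n^{-1/2}$ and arbitrary shape.

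Several ingredients come from econometrics. Our criterion is a continuously updated moment criterion (Hansen, Heaton and Yaron, 1996), regularized as in Carrasco and Florens (2000) and written with kernels as in Bennett and Kallus (2023). Exponentiating such criteria goes back to Chernozhukov and Hong (2003); see Chib, Shin and Simoni (2022) and Kankanala (2025) for conditional moments, and Chernozhukov et al. (2025) for approximately valid moments. The minimax argument uses the modulus of continuity of Donoho (1994), which Armstrong and Kolesár (2021) developed for finitely many moments. Kimura and Tamano (2026) study bias-aware borrowing of external controls. Our contribution is a uniform posterior analysis for the Cox model with infinitely many, possibly degenerate, moments, together with matching lower bounds.

Section 2 presents the method and its theory, Section 3 gives two illustrations, and Section 4 concludes. Conditions and proofs are in the Appendix.

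## 2 Methodology

### 2.1 Model setup

The internal study consists of $n$ independent copies of $(Y,\Delta,U)$. Here $U=(X,Z)$ collects the established and new covariates, $Y=\min(T,C,\tau)$, and $\Delta=1\{T\le\min(C,\tau)\}$. Given $U$, the event time $T$ has cumulative hazard $\Lambda(t)e^{\theta^\top U}$. Fix a grid $0=t_0<\dots<t_m=\tau$ containing all prediction times and any other times of interest. Put $\lambda_j=\Lambda(t_j)-\Lambda(t_{j-1})$ and $\eta=(\theta,\lambda_1,\dots,\lambda_m)$.

There are $K$ external sources. Source $k$ uses a subvector $X_k$ of $U$ and reports a vector $g_k(X_k)$ of survival probabilities at some positive grid times. It gives positive probability to each interval into which these times divide $(0,\infty)$. The predictions are treated as nonrandom and may depend on $n$.

The baseline hazard of source $k$ may differ from the internal one by an unknown factor $e^{\nu_k}$. Shifts known to be zero are omitted from $\nu$. Write $\beta=(\eta,\nu)\in\mathbb R^d$, and let $S_k(U;\beta)$ be the vector of values $\exp\{-\Lambda(t)e^{\nu_k+\theta^\top U}\}$ at the times of source $k$. A model point $P$ specifies the law of the data and the shifts. Its ideal predictions are

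$$g_k^P(X_k)=E\{S_k(U;\beta_P)\mid X_k\}.$$

We treat two cases together.

- **Case F (free).** The law of $U$ is not modelled, and $r_k(U;\beta)=S_k(U;\beta)-g_k(X_k)$.
- **Case I (imputation).** There is one source, $X_1=X$, and $Z$ given $X$ has density $f(z\mid x;\Gamma)$. We append $\Gamma$ to $\eta$ and put $r_1(U;\beta)=\int S_1(X,z;\beta)f(z\mid X;\Gamma)\,dz-g_1(X)$.

In both cases $E\{r_k(U;\beta_P)\mid X_k\}=g_k^P-g_k$.

Let $M_k(X_k)$ be the covariance matrix of the survival indicators under the reported probabilities. We measure prediction error by

$$\chi^2(P,g)=\sum_kE\{(g_k^P-g_k)^\top M_k^{-1}(g_k^P-g_k)\}.$$

This is the mean Pearson divergence between the interval probabilities, which to second order is twice the KL divergence. We stack the sources into $r$, $g$ and a block-diagonal matrix $M$.

### 2.2 An external prediction informed prior

Our internal posterior is the noninformative limit of the gamma process posterior (Kalbfleisch, 1978). Put $\hat w(t;\theta)=n^{-1}\sum_l1(Y_l\ge t)e^{\theta^\top U_l}$. The density of $\theta$ is proportional to its prior times the partial likelihood. Given $\theta$, $\Lambda$ has independent exponential jumps at the event times $Y_i$, with rates $n\hat w(Y_i;\theta)$. Independently, $\nu$ follows its prior and, in Case I, $\Gamma$ follows its usual parametric posterior.

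The KL prior needs an imputation model because it averages over $Z$ inside a logarithm. A criterion built on the residuals $r$ lets the observed $Z_i$ do the averaging instead.

Let $\mathcal H$ be the Hilbert space of functions $a=(a_1(X_1),\dots,a_K(X_K))$, conformable with $r$, whose components lie in the reproducing kernel space of $\mathcal K(x,x')=e^{-|x-x'|^2}$. Its squared norm $\|a\|^2$ is the sum of the squared component norms. For $\rho\ge0$, define

$$Q_n(\beta)=\sup_{a\in\mathcal H}\Big[\sum_{i=1}^n\{2a_i^\top r_i-(a_i^\top r_i)^2-\rho\,a_i^\top M_ia_i\}-n\epsilon_n\|a\|^2\Big], \tag{2}$$

where the subscript $i$ denotes evaluation at $U_i$ and $r_i=r(U_i;\beta)$. Throughout,

$$\epsilon_n\downarrow0,\qquad n\epsilon_n^4\to\infty .$$

We multiply the prior, and hence the internal posterior, by $\exp\{-Q_n(\beta)/2\}$. This factor involves only covariates and predictions. Write $\bar\beta$, $\bar\Lambda$ and $\hat\Sigma$ for the resulting posterior means and the posterior covariance of $\beta$.

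Evaluating (2) is a kernel ridge regression. At $\rho=0$ it equals $\mathbf 1^\top\mathbf G(\mathbf G+n\epsilon_n\mathrm{Id})^{-1}\mathbf 1$, where $\mathbf G_{il}=\sum_k\mathcal K(X_{ki},X_{kl})r_{ki}^\top r_{kl}$.

### 2.3 Asymptotic properties

Let $\mathcal P$ be the class defined by the conditions in Appendix A.1. Apart from regularity of the imputation model in Case I, these are standard Cox model conditions with bounded covariates. Let $V$ be the internal-only asymptotic covariance for $\eta$, and put $\mathcal I=\operatorname{diag}(V^{-1},0)$, with the zero block corresponding to $\nu$.

Let $\mathcal A$ consist of all square-integrable $a=(a_1(X_1),\dots,a_K(X_K))$. With $r$ and $\dot r=\partial r/\partial\beta^\top$ evaluated at $\beta_P$, put

$$s^2(a)=E(a^\top r)^2,\qquad b^2(a)=E(a^\top Ma),\qquad D(a)=E(\dot r^\top a).$$

Taking $g=g^P$, define for $\rho>0$

$$h^\top J(\rho)h=\sup_{a\in\mathcal A}\{2h^\top D(a)-s^2(a)-\rho b^2(a)\},\qquad \Sigma(\rho)=\{\mathcal I+J(\rho)\}^{-1}. \tag{3}$$

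The matrices $\Sigma(\rho)$ decrease as $\rho\downarrow0$ to a possibly singular limit $\Sigma_*$. Also put $\dot g_k=E(\dot r_k\mid X_k)$ and $A=\sum_kE(\dot g_k^\top M_k^{-1}\dot g_k)$. With one source,

$$J(\rho)=E\{\dot g^\top(\Omega+\rho M)^{-1}\dot g\},\qquad \Omega=\operatorname{var}(r\mid X).$$

For nonsingular $\Omega$ and $\rho=0$, this is the conditional moment information of Chamberlain (1987). In Case I, $\Omega=0$ and $J(\rho)=A/\rho$.

**Theorem 1.** *Let $\rho=0$, fix $P\in\mathcal P$, and suppose that*

$$E|g^P-g|^2+n\sup_{\|a\|\le1}[E\{a^\top(g^P-g)\}]^2=o(\epsilon_n). \tag{4}$$

*(a) $n^{1/2}(\bar\beta-\beta_P)$ converges in distribution to $N(0,\Sigma_*)$. In probability, the posterior law of $n^{1/2}(\beta-\bar\beta)$ converges weakly to the same limit, and $n\hat\Sigma\to\Sigma_*$.*

*(b) If $\Lambda_P$ is strictly increasing, both weak convergences extend jointly to the whole function $\Lambda$, in the supremum norm on $[0,\tau]$, with a common Gaussian limit.*

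*(c) Let $P$ be an interior point and $g=g^P$. Call an estimator regular if its centred and scaled limit law is the same along all local alternatives $P_n$ of Appendix A.4 with $n\chi^2(P_n,g)\to0$. Then $\bar\beta$ is regular, and the limit law of every regular estimator is the convolution of $N(0,\Sigma_*)$ with another distribution.*

Condition (4) holds for exact predictions, and more generally when $n\chi^2=o(\epsilon_n)$. It also permits errors larger than $n^{-1/2}$ that average out against smooth functions. In Case F with one source and $\Omega$ uniformly positive definite, the bound in (c) holds even if only alternatives with $g^{P_n}=g$ exactly are admitted.

In the setting of Jeon et al., $A$ is the expected Hessian of the KL term. That term depends on $\Lambda$ only through the grid, so (1) holds on the grid coordinates with our $V$ and $A$.

**Corollary 1.** *Suppose there is one exact source, no shift, and a correct imputation model.*

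*(a) In Case I, $\Sigma(1)=\Sigma_2$ and $\Sigma_*\preceq\Sigma_1$. Moreover, $c^\top\Sigma_*c<c^\top\Sigma_1c$ whenever $c^\top\Sigma_1c<c^\top Vc$.*

*(b) In Case F, which ignores the imputation model, $\Sigma_*$ is at most the $(\theta,\lambda)$ block of $\Sigma_2$. It is also at most that block of $\Sigma_1$ if, almost surely, $P(C\ge\tau\mid U)\ge p_0$ and $\Omega\preceq\{p_0/(2p_0+1)\}M$.*

Without censoring before $\tau$, the last condition says that $Z$ explains at most one third of the variance of the survival indicators left unexplained by $X$.

### 2.4 Practical considerations and extension

Real calculators have errors that need not be negligible. For $\delta>0$, put

$$\mathcal P_n(\delta)=\{P\in\mathcal P:\ n\chi^2(P,g)\le\delta^2\}.$$

Fix $c\ne0$ and $0<\alpha<1/2$, and let $z_\alpha$ be the upper $\alpha$ quantile of the standard normal law. Call a sequence of intervals *honest* if, uniformly over $\mathcal P_n(\delta)$, it lies above $c^\top\beta_P$ with probability at most $\alpha+o(1)$, and likewise below. Define

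$$\ell_*(\delta)=\inf_{\rho>0}\big\{(z_\alpha^2+\delta^2/\rho)\,c^\top\Sigma(\rho)c\big\}^{1/2}.$$

**Theorem 2.** *Let $\delta>0$.*

*(a) For every $\rho>0$, the interval*

$$c^\top\bar\beta\pm(z_\alpha^2+\delta^2/\rho)^{1/2}(c^\top\hat\Sigma c)^{1/2} \tag{5}$$

*is honest. For $\rho=0$, the interval with multiplier $z_\alpha$ is honest over $\mathcal P_n(\delta_n)$ whenever $\delta_n^2=o(\epsilon_n)$.*

*(b) Let $P$ be interior and $g=g^P$. If any honest interval has half-length at most $\ell n^{-1/2}$ with $P$-probability tending to one, then $\ell\ge\ell_*(\delta)$.*

*(c) There is a rule for choosing $\rho$ from a vanishing fraction of the sample such that (5), computed from the rest, is honest and has half-length $\{\ell_*(\delta)+o_p(1)\}n^{-1/2}$ at every $P$ as in (b).*

The lower bound covers all procedures, Bayesian or not. It also determines when borrowing is worthwhile. Define $\tilde A$ by $h_\eta^\top\tilde Ah_\eta=\min_{h_\nu}h^\top Ah$, so that $\tilde A=A$ when there are no shifts.

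**Corollary 2.** *For a contrast $c$ of $\eta$, $\ell_*(\delta)$ is smaller than the internal-only value $z_\alpha(c^\top Vc)^{1/2}$ if and only if*

$$\delta^2<z_\alpha^2\,\frac{c^\top V\tilde AVc}{c^\top Vc}.$$

*Otherwise the two are equal. With one source, no shift, and $P(C\ge\tau\mid U)\ge p_0$, the threshold is at most $z_\alpha^2/p_0$.*

## 3 Illustrations

### 3.1 Scenario 1: Exact predictions and a marker with no effect

Take one source with no shift, and let $\theta_Z=0$. Then $r=0$ in both cases, so $J(\rho)=A/\rho$ and the range of $\Sigma_*$ is the kernel of $A$. If $Ah=0$, then $h_X^\top X+h_Z^\top E(Z\mid X)$ is constant, where $(h_X,h_Z)$ is the $\theta$ part of $h$.

Suppose the components of $1$, $X$ and $E(Z\mid X)$ are linearly independent. Then the $\theta$ block of $\Sigma_*$ is zero. All coefficients, including that of the new marker, are estimated faster than $n^{-1/2}$, whereas $\Sigma_1$ is positive definite. Theorem 2(a) keeps inference valid uniformly near such points.

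### 3.2 Scenario 2: Predictions with error

Take one source, no shift, no censoring before $\tau$, and 95% intervals. By Corollary 2, no honest gain is possible once $n\chi^2$ may reach $z_{0.025}^2\approx3.84$. For one prediction time and risks near one half, this corresponds to a root mean squared error of about 10 percentage points at $n=100$, and about 3 points at $n=1000$.

## 4 Concluding Remarks

A single family of priors gives efficient inference when external predictions are accurate and minimax intervals when they are not. Corollary 2 also limits adaptation to inconsistent sources. An interval that remains honest for arbitrarily wrong predictions cannot be shorter than the internal-only interval in the sense of Theorem 2(b), even when the predictions happen to be exact.

The results are asymptotic, and we have not studied finite-sample tuning. Covariates are bounded, the tolerance $\delta$ must be supplied, and the set of candidate values of $\rho$ in Theorem 2(c) grows at a rate that we do not make explicit.

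## Appendix A. Proofs of Theorems

### A.1 Conditions

Fix a constant $B$. The class $\mathcal P$ is defined by (C1)–(C3), together with (C4) in Case I.

- **(C1)** $T$ and $C$ are independent given $U$. Also $|U|\le B$, $\operatorname{cov}(U)\succeq B^{-1}\mathrm{Id}$ and $P(C\ge\tau\mid U)\ge B^{-1}$.
- **(C2)** $\Lambda$ is continuous and $B^{-1}\le\lambda_j\le B$ for all $j$.
- **(C3)** The priors of $\theta$, $\nu$ and $\Gamma$ are independent. Each has a density that is continuous and positive on a fixed compact box and zero outside it. The true values lie at least $B^{-1}$ inside the boxes.
- **(C4)** The model $f$ is a fixed family of densities on a bounded set. On the box, $\log f$ and its first three $\Gamma$-derivatives are bounded, and $E\log\{f(Z\mid X;\Gamma_P)/f(Z\mid X;\Gamma)\}\ge B^{-1}|\Gamma-\Gamma_P|^2$.

A point is *interior* if it satisfies these conditions with a smaller $B$.

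Sections A.2 and A.3 concern an arbitrary sequence of points in $\mathcal P$ and of predictions, so their conclusions hold uniformly. We suppress the index $n$ on $P$ and $\epsilon$. The symbol $\kappa$ denotes positive constants, and $\lesssim$ and $\asymp$ hide constants; none depends on the sequence. Write $h=n^{1/2}(\beta-\beta_P)=(h_\eta,h_\nu)$, and let $u$ and $y_j$ be its $\theta$ and $\lambda_j$ components. The normal density is denoted by $\mathcal N(\cdot\,;\text{mean},\text{covariance})$.

### A.2 The internal posterior

Let $\tilde N$ be the compensated counting process of one subject, and put $I_j=(t_{j-1},t_j]$. At the true parameter, define

$$w(t)=E\{1(Y\ge t)e^{\theta^\top U}\},\qquad \bar U(t)=E\{1(Y\ge t)e^{\theta^\top U}U\}/w(t),\qquad \bar u_j=\int_{I_j}\bar U\,d\Lambda,$$

$$\varphi_0=\int_0^\tau(U-\bar U)\,d\tilde N,\qquad \varphi_j=\int_{I_j}w^{-1}\,d\tilde N .$$

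The variables $\varphi_0,\dots,\varphi_m$ are bounded, mutually uncorrelated, and centred given $U$. By (C1) and (C2), $F=\operatorname{var}\varphi_0\asymp\mathrm{Id}$ and $\sigma_j^2=\operatorname{var}\varphi_j\asymp1$.

The internal influence function $\varphi$ has components $F^{-1}\varphi_0$ and $\varphi_j-\bar u_j^\top F^{-1}\varphi_0$. In Case I we append the $\Gamma$-score multiplied by its inverse information. Then $V=\operatorname{var}\varphi\asymp\mathrm{Id}$. Put $\bar\varphi=n^{-1/2}\sum_i\varphi(Y_i,\Delta_i,U_i)$. When multiplying by $\mathcal I$, we pad $\varphi$ with zeros.

**Lemma 1.** *The internal posterior density $p_n$ of $h_\eta$ satisfies $p_n(h_\eta)/\mathcal N(h_\eta;\bar\varphi,V)\to1$ in probability, uniformly on compact sets. For some $\kappa_0>0$, $p_n(h_\eta)\le O_p(1)e^{-\kappa_0|h_\eta|}$ for all $h_\eta$.*

*Proof.* The risk-set averages are indexed by bounded classes with polynomial covering numbers. They therefore obey a law of large numbers uniformly in $t$, $\theta$ and $P$. With probability tending to one, $\hat w\asymp1$, all risk-set covariance matrices are $\asymp\mathrm{Id}$, and each $I_j$ contains $\asymp n$ events. We work on this event.

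By Lenglart's inequality, as in Andersen and Gill (1982), the normalized partial score is $\bar\varphi_0+o_p(1)$, where bars on $\varphi_0$ and $\varphi_j$ denote the corresponding normalized sums. The log partial likelihood ratio is thus $u^\top\bar\varphi_0-u^\top Fu/2+o_p(1)$ on compact sets. On the whole box it is at most $O_p(1)|u|-\kappa|u|^2$. Hence the density of $u$ is locally asymptotic to $\mathcal N(u;F^{-1}\bar\varphi_0,F^{-1})$ and is bounded by $O_p(1)e^{-\kappa|u|^2}$. The same argument treats $\Gamma$, using (C4) and the uniform $O_p(n^{1/2})$ bound on the centred score process.

Given $\theta$, the $y_j$ are independent, and

$$y_j=\mu_j(u)+\sum_{i:\,\Delta_i=1,\,Y_i\in I_j}e_i(\mathcal E_i-1),\qquad e_i=\{n^{1/2}\hat w(Y_i;\theta)\}^{-1}\asymp n^{-1/2},$$

with independent standard exponentials $\mathcal E_i$. Here $\mu_j(u)$ is the centred and scaled Breslow increment at $\theta$. It has a bounded gradient, and on compact sets

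$$\mu_j(u)=\bar\varphi_j-\bar u_j^\top u+o_p(1),\qquad \sum e_i^2=\sigma_j^2+o_p(1).$$

Consider any centred sum of $\asymp n$ exponentials with weights $\asymp n^{-1/2}$. Its characteristic function has modulus $\prod(1+e_i^2x^2)^{-1/2}\le(1+\kappa x^2)^{-1}$. By the central limit theorem and Fourier inversion, its density $f_n$ is bounded and uniformly close to the normal density with the same variance. Tilting by $e^{\pm x}$ gives a translate of another such sum, with a bounded normalizing constant. Therefore

$$f_n(x)\lesssim e^{-|x|}. \tag{6}$$

Multiplying the density of $u$ by the conditional densities of the $y_j$, and by the density for $\Gamma$ in Case I, proves both assertions. ∎

### A.3 The combined posterior

In this section $r$, $s$ and $b$ are formed with the actual predictions $g$. Define $\psi(U;\beta)\in\mathcal H$ by $\langle a,\psi\rangle=a^\top r$. Let $\bar\psi(\beta)$ be its sample mean, and put $\xi=n^{1/2}\bar\psi(\beta_P)$. Define operators $\mathsf D$ and $R$ by

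$$\langle a,\mathsf Dh\rangle=h^\top D(a),\qquad \langle a,Ra\rangle=s^2(a)+\rho b^2(a)+\epsilon\|a\|^2 .$$

If $\hat R(\beta)$ is the sample version of $R$ at $\beta$, then $Q_n=n\langle\bar\psi,\hat R^{-1}\bar\psi\rangle$. Put

$$H_n=\mathcal I+\mathsf D^*R^{-1}\mathsf D,\qquad W_n=H_n^{-1/2}(\mathcal I\bar\varphi-\mathsf D^*R^{-1}\xi),\qquad \omega_n=\sup_{a\ne0}\frac{n^{1/2}|E(a^\top r)|}{\{\rho b^2(a)+\epsilon\|a\|^2\}^{1/2}}.$$

We shall use $|a(U)|\le\|a\|$ and $b^2(a)\le m\|a\|^2$.

**Proposition 1.** *Fix $\rho\ge0$ and suppose $\omega_n=O(1)$. Then $H_n\succeq\kappa\,\mathrm{Id}$ and $W_n=O_p(1)$. The posterior density $\pi_n$ of $\zeta=H_n^{1/2}h$ satisfies*

$$\int(1+|\zeta|^2)\,|\pi_n(\zeta)-\mathcal N(\zeta;W_n,\mathrm{Id})|\,d\zeta=o_p(1).$$

*Proof. Step 1: basic bounds.* The function $r$ and its first two $\beta$-derivatives are bounded on the parameter set. Apply Chebyshev's inequality in $\mathcal H$ and in the Hilbert–Schmidt norm. It gives $\|\xi\|=O_p(1)$ and, uniformly in $h$,

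$$\|\hat R(\beta)-R\|\le O_p(1)\frac{1+|h|}{n^{1/2}},\qquad \|n^{1/2}\bar\psi(\beta)-\xi-\mathsf Dh\|\le O_p(1)\frac{|h|(1+|h|)}{n^{1/2}}. \tag{7}$$

To control $\nu_k$, take $a$ with a single nonzero component, equal to $\mathcal K(0,X_k)$ and belonging to source $k$. This component is bounded away from zero. At $\eta=\eta_P$, the matching entry of $r_k$ has $\nu_k$-derivative at most $-\kappa$ throughout the box. Since $r$ is Lipschitz in $\eta$,

$$|h_\nu|\lesssim n^{1/2}\|\bar\psi(\beta)\|+\|\xi\|+|h_\eta|,\qquad |h_\nu|\lesssim\|\mathsf Dh\|+|h_\eta|. \tag{8}$$

Both $R$ and $\hat R$ are bounded, so $\kappa\,\mathrm{Id}\preceq H_n\lesssim\epsilon^{-1}\mathrm{Id}$. With $h'=R^{-1/2}\mathsf Dh$, we have $|h|\lesssim|\zeta|\asymp|h_\eta|+\|h'\|$.

Put $\xi'=R^{-1/2}\xi$, so that $\|\xi'\|^2=O_p(\epsilon^{-1})$. The inner product of $\xi'$ with any nonrandom unit vector has variance at most one and absolute mean at most $\omega_n$. The vectors $h'$ range over a nonrandom space of dimension at most $d$. Hence

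$$|\langle\xi',h'\rangle|\le O_p(1)\|h'\|\quad\text{for all }h, \tag{9}$$

and $W_n=O_p(1)$.

*Step 2: quadratic approximation.* Let $q_n=n^{1/2}\epsilon^2\to\infty$ and $L_n=q_n^{1/3}/\epsilon$. For $|h|\le L_n$, put $x_h=(1+|h|)/(n^{1/2}\epsilon)$, which is at most $2q_n^{-2/3}$ for large $n$.

By (7), $\|R^{-1/2}(\hat R-R)R^{-1/2}\|\le O_p(1)x_h$. After multiplication by $R^{-1/2}$, the remainder in the second bound of (7) has norm at most $O_p(1)x_h\epsilon^{1/2}|h|$. Expanding the quadratic form gives, uniformly on $|h|\le L_n$,

$$\big|Q_n-\|\xi'+h'\|^2\big|\le O_p(1)\,x_h\big(\epsilon^{-1}+\epsilon|h|^2+\|h'\|^2\big)\le o_p(1)\big(1+|h|+\|h'\|^2\big). \tag{10}$$

The last step uses $x_h/\epsilon=(1+|h|)/q_n$ and $x_h\epsilon|h|\le2q_n^{-1/3}$.

*Step 3: integration.* Let $\Upsilon(h)=\pi(\nu)\exp\{-(Q_n-\|\xi'\|^2)/2\}$ on the parameter set, and zero elsewhere, where $\pi$ is the prior density of $\nu$. The posterior density is proportional to $p_n\Upsilon$. On compact sets of $\zeta$, Lemma 1 and (10) give

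$$p_n\Upsilon=c_n\exp\{W_n^\top\zeta-|\zeta|^2/2+o_p(1)\},\qquad \log c_n=O_p(1).$$

On $|h|\le L_n$, (9) and (10) give

$$e^{-\kappa_0|h_\eta|}\Upsilon\le O_p(1)\,e^{-\kappa_0|h_\eta|/2-\|h'\|}\le O_p(1)e^{-\kappa|\zeta|}.$$

For $|h|>L_n$, use $Q_n\ge\kappa n\|\bar\psi\|^2$ and (8) to get

$$e^{-\kappa_0|h_\eta|}\Upsilon\le\exp\{O_p(\epsilon^{-1})-\kappa|h|\}.$$

Here $|\zeta|\lesssim\epsilon^{-1/2}|h|$, $d\zeta\lesssim\epsilon^{-d/2}dh$ and $\epsilon L_n\to\infty$. This last region therefore contributes $o_p(1)$ to the integral against $(1+|\zeta|^2)\,d\zeta$. The three estimates and the envelope in Lemma 1 prove the proposition. They also give

$$\int e^{-\kappa_0|h_\eta|}\Upsilon\,dh\le O_p(1)\int p_n\Upsilon\,dh. \tag{11}$$

∎

For $c\neq0$, put $\sigma_c^2=c^\top H_n^{-1}c$, $h_c=H_n^{-1}c$ and $a_c=R^{-1}\mathsf Dh_c$. Proposition 1 yields $nc^\top\hat\Sigma c/\sigma_c^2\to1$ in probability and

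$$n^{1/2}c^\top(\bar\beta-\beta_P)=n^{-1/2}\sum_{i=1}^n(h_c^\top\mathcal I\varphi-a_c^\top r)_i+o_p(\sigma_c). \tag{12}$$

By construction,

$$\mathcal Ih_c+D(a_c)=c,\qquad h_c^\top\mathcal Ih_c+s^2(a_c)+\rho b^2(a_c)+\epsilon\|a_c\|^2=\sigma_c^2. \tag{13}$$

The two terms of each summand in (12) are uncorrelated. Indeed, $r$ is a function of $U$ in Case F and of $X$ in Case I, and $\varphi$ is centred given that variable. The summands are bounded by $O(\sigma_c\epsilon^{-1/2})=o(\sigma_cn^{1/2})$, so Lindeberg's condition holds.

### A.4 Local alternatives and the limiting information

Fix $P$ and take $g=g^P$.

**Convergence of $H_n^{-1}$.** The matrices $M_k$ are uniformly positive definite, so $b$ is a Hilbert norm on $\mathcal A$. The Gaussian kernel space is dense in the continuous functions on a compact set (Steinwart, 2001), so $\mathcal H$ is dense in $\mathcal A$.

Now $h^\top\mathsf D^*R^{-1}\mathsf Dh$ is the supremum in (3), restricted to $\mathcal H$ and penalized by $\epsilon\|a\|^2$. Thus $H_n^{-1}\downarrow\Sigma(\rho)$ for $\rho>0$. For $\rho=0$, $H_n^{-1}$ is at most its value for any positive $\rho$. It is also at least $\Sigma(\epsilon/m)$, because $b^2(a)\le m\|a\|^2$. Hence $H_n^{-1}\to\Sigma_*$.

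**The alternatives.** Let $P$ be interior. Take $h\in\mathbb R^d$ and a centred square-integrable function $v(U)$, with $v=0$ in Case I. Define $P_n=P_{n,h,v}$ as follows.

- Shift $\theta$, $\nu$ and $\Gamma$ by the matching components of $n^{-1/2}h$.
- Multiply $d\Lambda$ by $1+n^{-1/2}\gamma$, where $\gamma(t)=-u^\top\bar U(t)+(y_j+\bar u_j^\top u)/\{\sigma_j^2w(t)\}$ on $I_j$.
- Keep the conditional censoring law and, in Case I, the law of $X$.
- In Case F, multiply the law of $U$ by $1+n^{-1/2}v_n$, where $v_n$ is $v$ truncated at $\pm n^{1/2}/4$ and recentred.

Since $\int_{I_j}\gamma\,d\Lambda=y_j$, we have $\beta_{P_n}=\beta_P+n^{-1/2}h$. Also $P_n\in\mathcal P$ for large $n$. The Cox score is

$$\int(u^\top U+\gamma)\,d\tilde N=u^\top\varphi_0+\sum_j(y_j+\bar u_j^\top u)\varphi_j/\sigma_j^2 .$$

The path is therefore differentiable in quadratic mean with score $h^\top\mathcal I\varphi+v$. It is locally asymptotically normal with information

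$$\|(h,v)\|^2=h^\top\mathcal Ih+Ev^2 .$$

In Case F,

$$g_k^{P_n}-g_k=\frac{E\{r_k(U;\beta_{P_n})(1+n^{-1/2}v_n)\mid X_k\}}{E(1+n^{-1/2}v_n\mid X_k)},$$

and the denominator lies in $[1/2,3/2]$. In Case I the difference is $r_1(U;\beta_{P_n})$. Taylor expansion and the $L_2$ convergence $v_n\to v$ give

$$n\chi^2(P_n,g)\to\mathcal B(h,v):=\sum_kE(m_k^\top M_k^{-1}m_k),\qquad m_k=E(\dot r_kh+r_kv\mid X_k).$$

**A dual formula.** Equip $\mathcal A$ with the norm $b$, and define the bounded operator $\mathcal Ta=a^\top r$ into the centred functions of $U$. Put $d_h=(M_k^{-1}\dot g_kh)_k$. Then $h^\top D(a)=\langle a,d_h\rangle_b$ and $\mathcal B(h,v)=b^2(d_h+\mathcal T^*v)$. The ridge regression identity gives

$$h^\top J(\rho)h=\langle d_h,(\mathcal T^*\mathcal T+\rho)^{-1}d_h\rangle_b=\min_v\{Ev^2+\mathcal B(h,v)/\rho\}.$$

In Case I, $\mathcal T=0$ and the minimum is at $v=0$. In both cases,

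$$h^\top\Sigma(\rho)^{-1}h=\min_v\{\|(h,v)\|^2+\mathcal B(h,v)/\rho\}. \tag{14}$$

### A.5 Proof of Theorem 1

**Part (a).** Condition (4) gives $\omega_n\to0$. Replacing $g$ by $g^P$ leaves $D$ unchanged and alters $s(a)$ by $o(\epsilon^{1/2})\|a\|$. It therefore alters the form $R$ by a factor $1+o(1)$. By Section A.4, $H_n^{-1}\to\Sigma_*$, and Proposition 1 gives the posterior assertions.

The sum in (12) has mean $o(1)$ and variance $h_c^\top\mathcal Ih_c+s^2(a_c)+o(1)$, where $s$ may now be computed with $g^P$. By (13), this variance is at most $c^\top\Sigma_*c+o(1)$. Conversely, (3) and the first identity in (13) give, for every $\rho'>0$,

$$c^\top\Sigma(\rho')c=\sup_h\big[2c^\top h-h^\top\{\mathcal I+J(\rho')\}h\big]\le h_c^\top\mathcal Ih_c+s^2(a_c)+\rho'b^2(a_c).$$

Letting $\rho'\downarrow0$ with $n$ fixed gives the matching lower bound. The Lindeberg theorem and the Cramér–Wold device finish the proof.

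**Part (b).** Adding grid points does not change the posterior, so (a) gives the finite-dimensional limits. It remains to bound the posterior mean of the modulus of continuity of $n^{1/2}(\Lambda-\Lambda_P)$. This gives posterior tightness and, by Jensen's inequality, tightness of $n^{1/2}(\bar\Lambda-\Lambda_P)$.

Let $\hat\Lambda_\theta$ be the Breslow estimator at $\theta$, and write

$$\Lambda-\Lambda_P=(\Lambda-\hat\Lambda_\theta)+(\hat\Lambda_\theta-\hat\Lambda_{\theta_P})+(\hat\Lambda_{\theta_P}-\Lambda_P).$$

Given $\varepsilon>0$, all sufficiently short time intervals contain at most $\varepsilon n$ events, with probability tending to one. After scaling by $n^{1/2}$, the third term is asymptotically equicontinuous by the martingale central limit theorem. The second has oscillation $\lesssim\varepsilon|u|$, and the posterior mean of $|u|$ is $O_p(1)$.

For the first term, split the events in $I_j$ into an earlier and a later half. In one half, let $\mathcal O$ be the largest absolute sum of the $e_i(\mathcal E_i-1)$ over at most $\varepsilon n$ consecutive events, and let $\Xi$ be the sum over the whole half. Under the internal posterior given $\theta$, Doob's inequality on $O(1/\varepsilon)$ blocks gives $E\mathcal O^4\lesssim\varepsilon$. Also $Ee^{2|\Xi|}\lesssim1$.

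The sum over the other half has a density $f_n$ satisfying (6). Hence $E(\mathcal O\mid\theta,y_j)$, multiplied by the conditional density of $y_j$, equals

$$E\{\mathcal O\,f_n(y_j-\mu_j(u)-\Xi)\}\lesssim\varepsilon^{1/4}e^{-|y_j-\mu_j(u)|}.$$

As in Lemma 1, it follows that $p_nE(\mathcal O\mid\eta)\le O_p(1)\varepsilon^{1/4}e^{-\kappa_0|h_\eta|}$. The factor $\Upsilon$ depends on $\Lambda$ only through $\eta$. By (11), the posterior mean of $\mathcal O$ is at most $O_p(1)\varepsilon^{1/4}$, where the $O_p(1)$ term does not depend on $\varepsilon$. Summing over the $2m$ halves proves (b).

**Part (c).** Let $\mathcal L=\{(h,v):\mathcal B(h,v)=0\}$. For $(h,v)\in\mathcal L$, the covariance of a summand in (12) with the score is

$$h_c^\top\mathcal Ih-E(a_c^\top r\,v)=h_c^\top\mathcal Ih+h^\top D(a_c)=c^\top h .$$

Le Cam's third lemma shows that $\bar\beta$ is regular.

The experiments indexed by the linear space $\mathcal L$ are locally asymptotically normal, and $(h,v)\mapsto h$ is continuous on $\mathcal L$ by (14). The convolution theorem (van der Vaart and Wellner, 1996, Theorem 3.11.2) then says that every regular limit has an independent centred Gaussian component. Its variance in direction $c$ is

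$$\sup_{\mathcal L}\{2c^\top h-\|(h,v)\|^2\}.$$

By (14), this is at most $c^\top\Sigma(\rho)c$ for every $\rho>0$, and so at most $c^\top\Sigma_*c$.

For the reverse inequality, let $(h_\rho,v_\rho)$ maximize $2c^\top h-\|(h,v)\|^2-\mathcal B(h,v)/\rho$. Then $h_\rho=\Sigma(\rho)c$, and both the maximum and $\|(h_\rho,v_\rho)\|^2+\mathcal B(h_\rho,v_\rho)/\rho$ equal $c^\top\Sigma(\rho)c$. As $\rho\downarrow0$, the maximizers are bounded and $\mathcal B\to0$. A weak limit point lies in $\mathcal L$. By lower semicontinuity of the norm, it attains at least $c^\top\Sigma_*c$. ∎

**Exact alternatives.** In Case F with one source and $\Omega\succeq\kappa\,\mathrm{Id}$, the solution of $\mathcal B(h,v)=0$ with least norm is $v_h=-r^\top\Omega^{-1}\dot gh$. Write $r_n=r(U;\beta_P+n^{-1/2}h)$, and replace $v_n$ by

$$-n^{1/2}\,r^\top\{E(r_nr^\top\mid X)\}^{-1}E(r_n\mid X).$$

This function is bounded and centred, converges uniformly to $v_h$, and makes $g^{P_n}=g$ exactly. The subspace $\{(h,v_h)\}$ gives the same supremum as $\mathcal L$, which proves the remark after Theorem 1.

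### A.6 Proof of Theorem 2

**Part (a).** Take any sequence in $\mathcal P_n(\delta)$. By the Cauchy–Schwarz inequality, $n^{1/2}|E(a^\top r)|\le\delta b(a)$. Hence $\omega_n\le\omega:=\delta\rho^{-1/2}$. In the case $\rho=0$, we have $\omega_n\le\delta_n(m/\epsilon)^{1/2}\to0$, and we put $\omega=0$.

By (12) and (13), every subsequence has a further subsequence along which

$$\frac{c^\top(\bar\beta-\beta_P)}{(c^\top\hat\Sigma c)^{1/2}}\rightsquigarrow N(\mu,\varsigma^2),\qquad \varsigma\le1,\quad |\mu|\le\omega(1-\varsigma^2)^{1/2}.$$

Cauchy–Schwarz gives $|\mu|+z_\alpha\varsigma\le(z_\alpha^2+\omega^2)^{1/2}$, with strict inequality if $\varsigma=0$. Each limiting tail probability is therefore at most $\alpha$.

**Part (b).** We first show that

$$\ell_*(\delta)=\sup\{c^\top h:\ \|(h,v)\|\le z_\alpha,\ \mathcal B(h,v)\le\delta^2\}. \tag{15}$$

By (14), a feasible pair has $h^\top\Sigma(\rho)^{-1}h\le z_\alpha^2+\delta^2/\rho$ for every $\rho$. So the supremum is at most $\ell_*(\delta)$.

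Both constraints are convex and hold strictly at zero. By Lagrange duality (Luenberger, 1969, Section 8.6), there are $\mu_1,\mu_2\ge0$ for which the supremum equals

$$\sup_{h,v}\big[c^\top h-\mu_1\{\|(h,v)\|^2-z_\alpha^2\}-\mu_2\{\mathcal B(h,v)-\delta^2\}\big].$$

Adding $\varepsilon$ to both multipliers increases this expression by at most $\varepsilon(z_\alpha^2+\delta^2)$. For positive multipliers, put $\rho=\mu_1/\mu_2$. By (14), the expression then equals

$$\frac{c^\top\Sigma(\rho)c}{4\mu_1}+\mu_1(z_\alpha^2+\delta^2/\rho)\ge\ell_*(\delta).$$

Letting $\varepsilon\downarrow0$ proves (15).

Now suppose $\ell<\ell_*(\delta)$. By (15) and scaling, there is a pair with $\|(h,v)\|<z_\alpha$, $\mathcal B(h,v)<\delta^2$ and $c^\top h>\ell$. The alternatives $P_n^\pm=P_{n,\pm h,\pm v}$ eventually belong to $\mathcal P_n(\delta)$. They are contiguous to $P$, so the length bound holds under them too.

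Reject $P_n^-$ when the interval lies above $c^\top\beta_{P_n^-}$. By honesty, this test has asymptotic size at most $\alpha$. Under $P_n^+$, the upper endpoint is at least $c^\top\beta_{P_n^+}$ with probability at least $1-\alpha-o(1)$. The two target values differ by more than $2\ell n^{-1/2}$, so the power is at least $1-\alpha-o(1)$.

However, local asymptotic normality and the Neyman–Pearson lemma bound the limiting power by $\Phi(2\|(h,v)\|-z_\alpha)<1-\alpha$. This is a contradiction.

**Part (c).** Let $\mathcal R_1\subset\mathcal R_2\subset\cdots$ be finite sets whose union is dense in $(0,\infty)$, and put $n_1=\lfloor n^{1/2}\rfloor$. For fixed $j$, part (a) and the approximation $nc^\top\hat\Sigma c/\sigma_c^2\to1$ hold uniformly over $\rho\in\mathcal R_j$ and all pairs $(P,g)$ with $n\chi^2\le\delta^2$. They hold at both sample sizes $n_1$ and $n-n_1$. Choose $j_n\to\infty$ slowly enough that they remain true uniformly over $\mathcal R_{j_n}$.

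Select the $\hat\rho\in\mathcal R_{j_n}$ that gives the shortest interval on the first $n_1$ observations. Compute (5) from the remaining observations. Conditioning on the first group proves honesty.

When $g=g^P$, we have $\Sigma(\rho)\preceq H_{n-n_1}^{-1}\preceq H_{n_1}^{-1}$ for each $\rho$ and large $n$. Up to a factor $1+o_p(1)$, the scaled half-length therefore lies between $\ell_*(\delta)$ and

$$\min_{\rho\in\mathcal R_{j_n}}\{(z_\alpha^2+\delta^2/\rho)\,c^\top H_{n_1}^{-1}c\}^{1/2}.$$

This minimum tends to $\ell_*(\delta)$, because $H_{n_1}^{-1}\downarrow\Sigma(\rho)$ for each $\rho$ and $\Sigma(\rho)$ is continuous in $\rho$. ∎

### A.7 Proofs of the corollaries

With one source, no shift, and $P(C\ge\tau\mid U)\ge p_0$, we have in either case

$$A\preceq V^{-1}/p_0. \tag{16}$$

To see this, consider the path $P_{n,h,0}$. The quantity $h^\top Ah$ is the information in $X$ and the uncensored survival indicators. It is at most the information in $(U,\min(T,\tau))$, which is

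$$E\int_0^\tau(u^\top U+\gamma)^2\,1(T\ge t)\,e^{\theta^\top U}d\Lambda,$$

plus the $\Gamma$ term in Case I. Replacing $1(T\ge t)$ by $1(Y\ge t)$ gives $h^\top V^{-1}h$ and reduces the total by at most the factor $p_0$.

**Corollary 1.** In Case I, $\Sigma(\rho)=(V^{-1}+A/\rho)^{-1}$. Diagonalize $V^{1/2}AV^{1/2}$, with eigenvalues $\mu\ge0$. After multiplication on both sides by $V^{-1/2}$, the matrices $V$, $\Sigma_1$ and $\Sigma_*$ are diagonal in this basis. Their entries are $1$, $(1+\mu)^{-2}$ and $1(\mu=0)$, respectively. This proves (a).

For (b), let $V$ and $A$ be the Case I matrices, and let the subscript $11$ denote the $(\theta,\lambda)$ block. The Case F matrices are $V_{11}$ and $A_{11}$, and $V$ is block diagonal. If $\Omega\preceq M/\varpi$ in Case F, then

$$\Sigma_*\preceq(V_{11}^{-1}+\varpi A_{11})^{-1}\preceq\{(V^{-1}+\varpi A)^{-1}\}_{11}.$$

The law of total variance allows $\varpi=1$, which gives the comparison with $\Sigma_2$. By (16),

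$$\Sigma_1^{-1}=V^{-1}+2A+AVA\preceq V^{-1}+(2+1/p_0)A .$$

Taking $\varpi=2+1/p_0$ gives the comparison with $\Sigma_1$. ∎

**Corollary 2.** Without the constraint on $\mathcal B$, the supremum in (15) is $z_\alpha(c^\top Vc)^{1/2}$. It is attained exactly at $v=0$ and $h_\eta=h_\circ:=z_\alpha Vc/(c^\top Vc)^{1/2}$, with $h_\nu$ arbitrary. Since $\mathcal B(h,0)=h^\top Ah$, such a point is feasible if $\delta^2\ge h_\circ^\top\tilde Ah_\circ$.

Conversely, any feasible sequence approaching this value has $h_\eta\to h_\circ$ and $Ev^2\to0$. Since $\mathcal T$ is bounded, this forces $\delta^2\ge h_\circ^\top\tilde Ah_\circ$. The final assertion follows from (16). ∎
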